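# Sharp hardening of the third Goldstone mode in binary condensate mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, with proofs, the low-lying Bogoliubov spectrum of a quasi-1D immiscible two-species condensate with separated trap centers in the Thomas–Fermi limit. The third Goldstone mode hardens at a critical displacement $z_c$, which we obtain in closed form and which is independent of the inter-species interaction. Below $z_c$ its frequency is positive but exponentially small, with an explicit exponent and an asymptotically exact Josephson formula. Above $z_c$ it leaves the low-lying spectrum, and the limiting gap is at least the smaller trap frequency. All other low-lying frequencies converge to those of a single Sturm–Liouville problem.

## 1 Introduction

A two-species Bose–Einstein condensate (TBEC) phase separates when the repulsion between the species is strong enough [1], a regime reached in several experiments [2,3]. In an elongated trap the ground state then has a *sandwich* or a *side-by-side* profile. The dependence of the profile on the offset between the traps has been studied in the Thomas–Fermi (TF) approximation [4,5] and numerically [6]. Roy, Gautam and Angom found numerically that the sandwich supports a third Goldstone mode [7]. For one Rb–Na mixture they showed that this mode hardens once the trap centers are far enough apart [8]. Related computations with an external barrier appear in [9].

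Several ingredients of an analytic theory are known. Svidzinsky and Chui matched hydrodynamic solutions [10] across a sharp interface to obtain the modes of a phase-separated mixture [11]. Ao and Chui proposed Josephson tunneling between domains of the same species and estimated its frequency [12]. Rigorous results cover the single-species TF limit [13], the stability of an untrapped domain wall [14], and the existence of symmetric walls in a common trap [15]. To our knowledge, neither the hardening nor the limiting spectrum of a phase-separated ground state has been derived from the Bogoliubov–de Gennes (BdG) equations.

The present work gives this derivation for general masses, trap frequencies, populations and immiscible interactions. In the first part of the results we show that the lowest nonzero frequency jumps at an explicit displacement $z_c$, and we find the limit of every other low-lying frequency (Theorem 1). In the second part we show that the third Goldstone mode is a Josephson mode and obtain its frequency (Theorem 2). No ansatz for the ground state or the modes is assumed.

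## 2 Theory of two component BEC

### 2.1 Mode equations

We work at $T=0$ and neglect the quantum depletion, which was about $0.1\%$ in [7]. The equations of [8] then reduce to the Gross–Pitaevskii (GP) and BdG equations.

Measure lengths in a unit $R\propto N^{1/3}$ of the order of the cloud size, where $N$ is the total atom number. Measure masses in $m_1$, frequencies in $\omega_1$ and densities in $N/R$. Then $\hbar$ is replaced by $\varepsilon=\hbar/(m_1\omega_1R^2)\propto N^{-2/3}$. The TF limit is $\varepsilon\to0$ with all other scaled parameters fixed.

A ground state is any minimizer of

$$
\mathcal E=\int\Big[\sum_k\Big(\frac{\varepsilon^2}{2m_k}\phi_k'^2+V_kn_k\Big)+\frac12\sum_{k,l}U_{kl}n_kn_l\Big]dz,\qquad n_k=\phi_k^2,\quad\int n_k=N_k. \tag{1}
$$

Here $V_k=\frac12m_k\omega_k^2(z-z_k)^2$ with $z_1=-z_2=z_0\ge0$. We write $\alpha_k=\sqrt{U_{kk}}>0$ and $\kappa_k=m_k\omega_k^2/\alpha_k$, and assume

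$$
\gamma=U_{12}-\alpha_1\alpha_2>0,\qquad \kappa_1>\kappa_2 .
$$

The first condition is immiscibility. The second fixes the labels and excludes only $\kappa_1=\kappa_2$. Minimizers exist, can be taken positive, and satisfy

$$
H_k\phi_k=0,\qquad H_k=-\frac{\varepsilon^2}{2m_k}\partial_z^2+W_k,\qquad W_k=V_k-\mu_k+\sum_lU_{kl}n_l. \tag{2}
$$

Since $\phi_k>0$, we have $H_k\ge0$ with kernel spanned by $\phi_k$.

Put $f=u-v$ and $h=u+v$, where $u_k,v_k$ are the quasi-particle amplitudes. The BdG equations for a mode of energy $\varepsilon\Omega$ are

$$
\mathcal Lf=\varepsilon\Omega h,\qquad H_kh_k=\varepsilon\Omega f_k,\qquad (\mathcal Lf)_k=H_kf_k+2\sum_lU_{kl}\phi_k\phi_lf_l. \tag{3}
$$

Suppose $\mathcal L>0$, as Lemma 3 will show. Then the zero modes are exactly the two phase rotations $f=0$, $h_k\propto\phi_k$. The squares of the positive frequencies $\Omega_1\le\Omega_2\le\dots$ are the min–max values of $Q/K$ on $X=\{f:\int\phi_kf_k=0,\ k=1,2\}$, where

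$$
Q(f)=2\langle f,\mathcal Lf\rangle,\qquad K(f)=2\varepsilon^2\sum_k\langle f_k,H_k^{-1}f_k\rangle=\sum_km_k\int\frac{J_k^2}{n_k}. \tag{4}
$$

Here $J_k=J_k[f]=-2\int_{-\infty}^z\phi_kf_k$. The last equality follows from $H_k(\phi_k\theta)=-\varepsilon^2(n_k\theta')'/(2m_k\phi_k)$.

### 2.2 Thomas–Fermi profiles

Set

$$
p_k=\frac{\bar\mu_k-V_k}{\alpha_k}=\frac{\kappa_k}2\big[R_k^2-(z-z_k)^2\big],\qquad p=\max(p_1,p_2,0). \tag{5}
$$

The TF density is $\bar n_k=p/\alpha_k$ on $D_k=\{p_k>\max(p_{3-k},0)\}$ and zero elsewhere. The $\bar\mu_k$ minimize the convex coercive function $\frac12\int p^2-\sum_k\bar\mu_kN_k$, which gives $\int\bar n_k=N_k$. We have

$$
\begin{aligned}
F(z,\phi)&:=\sum_k(V_k-\bar\mu_k)n_k+\frac12\sum_{k,l}U_{kl}n_kn_l+\frac{p^2}2\\
&=\frac12(\alpha_1n_1+\alpha_2n_2-p)^2+\sum_k\alpha_k(p-p_k)n_k+\gamma n_1n_2\ \ge0 .
\end{aligned}\tag{6}
$$

So $\bar n$ is the unique minimizer of (1) at $\varepsilon=0$. Hence the $\bar\mu_k$ are unique and continuous in $z_0$.

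Let $D=\{p>0\}$. Its end points are the *free edges*, and the points $b_i\in D$ with $p_1=p_2$ are the *interfaces*. For $\phi_k\ge0$, the function $F(z,\cdot)$ has two zeros when $z$ is an interface and one zero otherwise.

**Proposition 1.** *Let $q=\kappa_2/\kappa_1$ and $R_k^0=(3U_{kk}N_k/2m_k\omega_k^2)^{1/3}$. Let $\tau$ be the unique positive root of $\tau^2(\tau+3q)=(R_1^0/R_2^0)^3(1+3\tau)$, and put*

$$
z_c=\frac{(1-q)\,R_2^0}{2(1+3\tau)^{1/3}},\qquad z_s=\frac{R_1^0+R_2^0}2 . \tag{7}
$$

*The TF profile is a sandwich with $D_1=(b_1,b_2)$ for $0\le z_0<z_c$. It is side-by-side with one interface for $z_c\le z_0<z_s$, and consists of two detached clouds for $z_0>z_s$.*

*Proof.* Since $p_1-p_2$ is strictly concave, $D_1$ is an interval. By the same concavity, species 2 is present on its right exactly when $z_2+R_2>z_1+R_1$, that is, when $\Delta:=R_2-R_1-2z_0>0$. It is present on the left exactly when $R_2-R_1+2z_0>0$. One of these must hold, so the left cloud always exists, and $\Delta>0$ at $z_0=0$.

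The sets $\{p_k>0\}$ are disjoint exactly when $z_0\ge z_s$. In that case $R_k=R_k^0$ and $\Delta<0$.

Suppose $\Delta=0$, and let $x,y$ be the lengths of $D_1,D_2$. Then $2R_2=x+y$, and $p_1=p_2$ at the interface gives $2R_1=x+qy$. Hence $z_0=(1-q)y/4$. The normalizations read

$$
x^2(x+3qy)=8(R_1^0)^3,\qquad y^2(y+3x)=8(R_2^0)^3 .
$$

Thus $x/y=\tau$, which is unique because $\tau^2(\tau+3q)/(1+3\tau)$ is increasing. It follows that $z_0=z_c$. So the continuous function $\Delta$ changes sign at $z_c$ and nowhere else. ∎

Put $\rho=m_k\bar n_k$ and $\omega=\omega_k$ on $D_k$. The limiting mode equation will be

$$
-(p^2\xi')'+\rho\omega^2\xi=\nu^2\rho\,\xi\quad\text{on }D, \tag{8}
$$

for a displacement field $\xi$ with $p\xi\in H_0^1(D)$. Its frequencies $\nu_1\le\nu_2\le\dots$ are defined by min–max from $K_0(\xi)=\int\rho\xi^2$ and

$$
Q_0(\xi)=\int_D(p^2\xi'^2+\rho\omega^2\xi^2)=\int_D\big((p\xi)'\big)^2+\sum_i\beta_i\,\xi(b_i)^2 . \tag{9}
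$$

Here $\beta_i=p(b_i)|p_1'(b_i)-p_2'(b_i)|>0$. The second form follows on integrating by parts, since $\rho\omega^2=-pp''$ on each $D_k$. The space $C_c^\infty(D)$ is dense in the form domain, and Hardy's inequality extends (9) to all of it. The spectrum is discrete because $p\xi^2\le CQ_0(\xi)$ pointwise.

### 2.3 Ground state at small $\varepsilon$

From now on fix $z_0\notin\{z_c,z_s\}$, so that $p_{3-k}<0$ at every free edge of species $k$. The constants $c,C>0$ do not depend on $\varepsilon$. We pass freely to subsequences of $\varepsilon\to0$. This is harmless, since the limits in the theorems do not depend on the subsequence.

A *wall* at $b_i$ is a profile $\Phi(x)$ joining the two zeros of $F(b_i,\cdot)$ in the order given by the TF profile. Let $\sigma_i$ be the infimum over walls of $\int[\sum_k\Phi_k'^2/2m_k+F(b_i,\Phi)]dx$. The next proof uses the standard energy count for phase boundaries [16].

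**Lemma 1.** *We have $\mu_k\to\bar\mu_k$, $n_k\to\bar n_k$ in $L^1\cap L^2$, $\phi_k\le C$ and $\varepsilon^2\int\phi_k'^2=O(\varepsilon)$. There are points $b_i^\varepsilon\to b_i$ such that $\phi(b_i^\varepsilon+\varepsilon x)$ converges in $C^2_{\rm loc}$ to a minimizing wall $\Phi^i$ with positive components. Let $\bar\phi$ have components $\sqrt{p/\alpha_k}$ on $D_k$ and zero elsewhere, after the interfaces are moved to $b_i^\varepsilon$. Then*

$$
\lim_{\Lambda\to\infty}\ \limsup_{\varepsilon\to0}\ \sup\big\{|\phi-\bar\phi|(z):\ |z-b_i^\varepsilon|\ge\Lambda\varepsilon\text{ for all }i\big\}=0. \tag{10}
$$

*Proof.* A ground state minimizes $G=\int[\sum_k\varepsilon^2\phi_k'^2/2m_k+F]$ at fixed $N_k$. Take a nearly minimizing wall $\Phi$ that is constant outside a bounded interval. As a trial state use $\sqrt{p(z)/p(b_i)}\,\Phi((z-b_i)/\varepsilon)$ near $b_i$ and $\sqrt{\bar n_k}$ elsewhere, interpolated linearly over a length $\varepsilon^{2/3}$ at the free edges. The edges cost $O(\varepsilon^2|\ln\varepsilon|)$. Restoring the $N_k$ by factors $1+O(\varepsilon)$ costs $O(\varepsilon^2)$. Therefore

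$$
G\le\varepsilon\Big(\sum_i\sigma_i+o(1)\Big). \tag{11}
$$

With (6), this gives the kinetic bound and the convergence of $n_k$ in $L^2$ and in $L^1$ with weight $1+z^2$. Integrating (2) against $\phi_k$ gives $\mu_k\to\bar\mu_k$. At a maximum of $\phi_k$ we have $W_k\le0$, so $U_{kk}n_k\le\mu_k$. By (2), $|\phi'|\le C/\varepsilon$ on bounded sets, and the rescalings $\phi(z_\varepsilon+\varepsilon x)$ with bounded $z_\varepsilon$ are precompact in $C^2_{\rm loc}$.

Fix a small $\eta$, and then a small neighborhood of $b_i$. Call a point of it *bad* if $\phi$ is there at distance at least $\eta$ from both zeros of $F(b_i,\cdot)$. By the gradient bound, an interval of length $\varepsilon$ about a bad point contributes at least $c\varepsilon$ to $G$. So the bad points form a bounded number of clusters of diameter $O(\varepsilon)$, at mutual distances $\gg\varepsilon$.

Between clusters $\phi$ stays near one zero. Since $n\to\bar n$, it switches zeros in the TF order across some cluster. Choose $b_i^\varepsilon$ in that cluster, with limit $z_*$. The rescaled limit has finite energy, so it tends at $\pm\infty$ to zeros of $F(z_*,\cdot)$, and these are distinct. Hence $z_*=b_i$, and the limit is a wall of energy at least $\sigma_i$. Its components are nonnegative, nontrivial solutions of linear second-order equations, and so are positive.

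Comparison with (11) shows that these walls are minimizing. It also shows that the part of $G/\varepsilon$ outside the layers $|z-b_i^\varepsilon|<\Lambda\varepsilon$ vanishes in the iterated limit of (10). By the gradient bound, $F(z,\phi(z))$ then tends to zero uniformly on bounded sets outside the layers. As $\phi$ is continuous, (10) follows on bounded sets. At large $|z|$ we have $W_k>0$, so $\phi_k$ decays monotonically. ∎

The free edges have width $\lambda=\varepsilon^{2/3}$, as for a single species [13]. Move each free edge of $D_k$ to the nearby zero of $V_k-\mu_k$, and each interface to $b_i^\varepsilon$. Enlarge the resulting set by $\lambda$ at free edges and by $\Lambda\varepsilon$ at interfaces, with $\Lambda$ large and fixed. We call this the *core* $\mathcal C_k$.

Let $w_k=\min(1,\lambda+\text{distance to the moved free edges of species }k)$, with $w_k=1$ if that species has no free edge. Put $\|r\|^2=\sum_k\int w_kr_k^2$.

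**Lemma 2.** *At any fixed distance from $D_k$ we have $\phi_k=O(e^{-c/\varepsilon})$. On compact subsets of $D_k$, $W_k\to0$ uniformly. Moreover*

$$
n_k\le Cw_k\ \text{ on }\mathbb R,\qquad n_k\ge cw_k\ \text{ on }\mathcal C_k,\qquad W_k\ge cw_k\ \text{ off }\mathcal C_k. \tag{12}
$$

*For $z\in\mathcal C_k$ near a right free edge, $\int_z^\infty n_k/w_k\le Cw_k(z)$, and similarly at a left edge. Finally, for all $r$,*

$$
\int w_kr^2\le C\Big(\langle r,H_kr\rangle+\int n_kr^2\Big). \tag{13}
$$

*Proof.* By Lemma 1, outside the layers $W_k$ is uniformly close to $0$ on $D_k$, and off $D_k$ it is close to

$$
\bar W_k=\alpha_k(p-p_k)+\gamma p/\alpha_{3-k}. \tag{14}
$$

This function is positive except at the free edges of species $k$. Near such an edge let $s$ be the outward coordinate, measured from the moved edge. Then $W_k\ge V_k-\mu_k\ge cs$ for $s>0$. This proves the third bound in (12), and comparison with a hyperbolic cosine gives the exponential smallness. Away from the edges the other two bounds follow from Lemma 1.

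Near an edge, (2) reads

$$
\frac{\varepsilon^2}{2m_k}\phi_k''=\big(V_k-\mu_k+U_{kk}\phi_k^2+O(e^{-c/\varepsilon})\big)\phi_k .
$$

Examining the maximum of their ratio shows that $\phi_k$ lies below a supersolution that blows up at the ends of an interval. Likewise it lies above a subsolution that vanishes there. Recall that $\varepsilon^2=\lambda^3$. On $|s-s_0|<\lambda$:

- $A/(1-(s-s_0)^2/\lambda^2)$ is a supersolution if $A^2=C(|s_0|+\lambda)$;
- $A\cos(\pi(s-s_0)/2\lambda)$ is a subsolution if $A^2=c|s_0|$ and $s_0\le-M\lambda$, with $M$ large.

On $|s|\le(M+1)\lambda$ we have $|\phi_k''|\le C\lambda^{-2}\phi_k$, so Harnack's inequality extends the lower bound up to $s=\lambda$. This completes (12).

For $s\ge\lambda$, the bound $W_k\ge c\lambda$ gives $\phi_k\le C\sqrt\lambda\,e^{-cs/\lambda}$, and the tail estimate follows. On $\mathcal C_k$ we have $-W_k\le Cw_k\le Cn_k$. Together with (12) and $\langle r,H_kr\rangle\ge\int W_kr^2$, this gives (13). ∎

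### 2.4 Energy and inertia of the fluctuations

For $\xi\in C_c^\infty(D)$ put $f^\xi=-\xi\phi'-\frac12\xi'\phi$. Then $J_k[f^\xi]=\xi n_k$, so $f^\xi\in X$. It is the tangent at $t=0$ to the number-conserving path $\phi^t(z+t\xi)=\phi(z)/\sqrt{1+t\xi'}$. Differentiating $\mathcal E(\phi^t)$ twice and using Lemma 1 gives

$$
Q(f^\xi)=\int\Big[\xi^2\sum_km_k\omega_k^2n_k+\xi'^2\sum_{k,l}U_{kl}n_kn_l\Big]+O(\varepsilon)\to Q_0(\xi),\qquad K(f^\xi)\to K_0(\xi). \tag{15}
$$

To treat a general $f$, we split off the motion of the walls. Fix $\chi_i\in C_c^\infty(D)$ equal to $1$ near $b_i$ and to $0$ near any other interface. Write

$$
f=f^\chi+r,\qquad\chi=\sum_it_i\chi_i,\qquad r_1(b_i^\varepsilon)=0,\qquad [f]^2=\sum_it_i^2+\|r\|^2 .
$$

The condition on $r_1$ determines $t_i$, because $(\Phi^i_1)'(0)\ne0$, as shown below.

Suppose $[f]$ stays bounded as $\varepsilon\to0$. By Lemma 2, along a subsequence the $t_i$ converge, and $2\phi_kr_k$ converges weakly in $L^2$ to a function $d_k$ supported in $D_k$. Also $J_k[r]\to\bar J_k=-\int_{-\infty}^zd_k$ uniformly. We call $(t,d)$ the *limit* of $f$.

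**Lemma 3.** *For small $\varepsilon$, $Q(f)\ge c[f]^2$ for all $f$, and so $\mathcal L>0$. If $f$ has limit $(t,d)$, then*

$$
\liminf Q(f)\ge Q_*(t,d):=\sum_kU_{kk}\int_{D_k}\big(d_k-(\chi\bar n_k)'\big)^2+\sum_i\beta_it_i^2. \tag{16}
$$

*If $t$ is fixed and $r_k=d_k/2\phi_k$ with fixed $d_k\in C_c^\infty(D_k)$, then $Q(f)\to Q_*(t,d)$.*

*Proof.* **The wall.** We use the known positivity argument for domain walls (compare [14]). The operator

$$
\mathcal M=-\operatorname{diag}(1/2m_k)\,\partial_x^2+\tfrac12\nabla_\phi^2F(b_i,\Phi^i)
$$

is nonnegative because $\Phi^i$ is minimizing, and it annihilates $(\Phi^i)'\in L^2$. By (14), its potential has positive definite limits at $\pm\infty$, so zero is an isolated eigenvalue.

The off-diagonal entry $2U_{12}\Phi^i_1\Phi^i_2$ becomes negative when the sign of one component is reversed. By the Perron–Frobenius argument the kernel is one-dimensional, and neither component of $(\Phi^i)'$ vanishes anywhere. The value at $0$ is bounded by the $H^1$ norm, so $\langle g,\mathcal Mg\rangle\ge c\int|g|^2$ whenever $g_1(0)=0$.

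**The remainder.** On $|z-b_i|\le2\delta$, Lemma 1 shows that the potential matrix of $\mathcal L$ differs from that of the rescaled $\mathcal M$ by $O(\delta)+o(1)$. Take a partition $\zeta_0^2+\sum_i\zeta_i^2=1$, with $\zeta_i$ supported in that interval and equal to $1$ on $|z-b_i|\le\delta$. For small fixed $\delta$ we get $Q(\zeta_ir)\ge c\int\zeta_i^2|r|^2$.

The localization error $Q(r)-Q(\zeta_0r)-\sum_iQ(\zeta_ir)$ is $O(\varepsilon^2)\int|r|^2=O(\lambda^2)\|r\|^2$. On the support of $\zeta_0$ the product $\phi_1\phi_2$ is exponentially small. Hence

$$
Q(r)\ge c\sum_i\int\zeta_i^2|r|^2+\sum_k\Big[2\langle\zeta_0r_k,H_k\zeta_0r_k\rangle+U_{kk}\int\zeta_0^2(2\phi_kr_k)^2\Big]-o(1)\|r\|^2 .
$$

By (13), $Q(r)\ge c\|r\|^2$. Weak lower semicontinuity, followed by $\delta\to0$, gives $\liminf Q(r)\ge\sum_kU_{kk}\int d_k^2$.

**The cross term.** From (2), $(\mathcal L\phi')_k=-V_k'\phi_k$ and $(\mathcal L\phi)_k=2\phi_k\sum_lU_{kl}n_l$. Therefore

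$$
(\mathcal Lf^\chi)_k=\Big(\chi V_k'-\chi'\sum_lU_{kl}n_l\Big)\phi_k+\frac{\varepsilon^2}{2m_k}\Big(2\chi'\phi_k''+2\chi''\phi_k'+\tfrac12\chi'''\phi_k\Big).
$$

The last term is supported in a compact subset of $D_1\cup D_2$. There $\varepsilon^2\phi_k''=2m_kW_k\phi_k\to0$ uniformly, so the term is $o(1)|t|$. Since $V_k'=-U_{kk}\bar n_k'$ on $D_k$,

$$
4\langle r,\mathcal Lf^\chi\rangle\to-2\sum_kU_{kk}\int_{D_k}d_k(\chi\bar n_k)' .
$$

Now insert these limits, (15) and (9) in $Q(f)=Q(f^\chi)+4\langle r,\mathcal Lf^\chi\rangle+Q(r)$. This proves (16).

For $r_k=d_k/2\phi_k$ we have $r_1r_2=0$, and $\langle r_k,H_kr_k\rangle\to0$ by Lemmas 1 and 2. So $Q(r)\to\sum_kU_{kk}\int d_k^2$, which proves the last claim.

**Coercivity.** If it failed, there would be a sequence with $[f]=1$ and $\limsup Q(f)\le0$. By (16) its limit has $t=0$ and $d=0$. Then $Q(r)=Q(f)+o(1)$ forces $\|r\|\to0$, contradicting $[f]=1$. ∎

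The complement of each core consists of two half-lines. In the sandwich, the complement of $\mathcal C_2$ also contains a *barrier* $B$, whose ends tend to $b_1$ and $b_2$. Put

$$
I=\int_B\frac{dz}{n_2},\qquad J_B=\frac1I\int_B\frac{J_2[r]}{n_2}\,dz .
$$

By Lemma 2, $I\to\infty$. If $f$ has a limit, then $J_B$ tends to the constant value $\bar J_B$ of $\bar J_2$ on $(b_1,b_2)$. When there is no barrier we set $I=J_B=0$.

**Lemma 4.** *For $f\in X$ we have $|J_B|\le C[f]$ and*

$$
K(f)=m_2IJ_B^2+O([f]^2). \tag{17}
$$

*Suppose $J_B=0$ and $f$ has limit $(t,d)$. Put $\xi=\chi+\bar J_k/\bar n_k$ on $D_k$. Then $p\xi\in H_0^1(D)$, $Q_*(t,d)=Q_0(\xi)$ and $K(f)\to K_0(\xi)$.*

*Proof.* Write $J_k$ for $J_k[r]$, which vanishes at $\pm\infty$. Then

$$
K(f)=\sum_km_k\int\big(\chi^2n_k+2\chi J_k+J_k^2/n_k\big).
$$

By the Cauchy–Schwarz inequality, $|J_k|\le C\|r\|$. Near a free edge the tail estimate of Lemma 2 improves this to $J_k^2\le Cw_k\|r\|^2$. So $J_k^2/n_k\le C\|r\|^2$ on $\mathcal C_k$.

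Let $A$ be a component of the complement of $\mathcal C_k$, and let $\theta$ vanish at its finite ends. Then

$$
\int_AW_kn_k\theta^2\le\langle\phi_k\theta,H_k\phi_k\theta\rangle=\frac{\varepsilon^2}{2m_k}\int_An_k\theta'^2 ,
$$

and consequently

$$
\Big(\int_AJ_k\theta'\Big)^2=4\Big(\int_A\phi_kr_k\theta\Big)^2\le\frac{2\varepsilon^2}{m_k}\int_A\frac{r_k^2}{W_k}\int_An_k\theta'^2\le C\lambda\|r\|^2\int_An_k\theta'^2 .
$$

The last step uses $W_k\ge cw_k\ge c\lambda$.

On a half-line $\theta'$ is an arbitrary test function, so $\int_AJ_k^2/n_k\le C\lambda\|r\|^2$. On $B$ take $\theta'=(J_2-J_B)/n_2$, which has zero integral. This gives $\int_BJ_2^2/n_2=IJ_B^2+O(\lambda)\|r\|^2$, and (17) follows.

If $J_B=0$, then $\bar J_k$ vanishes off $D_k$ and at all its end points. Hence $p\xi=p\chi+\alpha_k\bar J_k$ lies in $H_0^1(D)$ and $\xi(b_i)=t_i$. So (16) coincides with (9). Dominated convergence on the cores gives $K(f)\to K_0(\xi)$. ∎

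## 3 Results and Discussions

### 3.1 Mode hardening at $T=0$ due to displaced trap centers

**Theorem 1.** *Let $z_0\ge0$ differ from $z_c$ and $z_s$. For small $\varepsilon$, every ground state has exactly two Goldstone modes. As $\varepsilon\to0$, for each $j\ge1$,*

$$
\begin{cases}\Omega_1\to0\ \text{ and }\ \Omega_{j+1}\to\nu_j,& z_0<z_c,\\[2pt] \Omega_j\to\nu_j,& z_0>z_c.\end{cases}\tag{18}
$$

*The $\nu_j$ are continuous at $z_c$, and $\min_k\omega_k\le\nu_1\le\max_k\omega_k$. Both inequalities are strict if $\omega_1\ne\omega_2$ and $z_0<z_s$.*

*Proof.* The number of Goldstone modes follows from $\mathcal L>0$.

**Upper bounds.** Choose a $j$-dimensional subspace of $C_c^\infty(D)$ on which $Q_0\le(\nu_j^2+\eta)K_0$. By (15), and since $\eta>0$ is arbitrary, $\limsup\Omega_j\le\nu_j$.

In the sandwich, choose $d_2\in C_c^\infty(D_2)$ with integral $-1$ on the left cloud and $+1$ on the right one. Put $g=(0,d_2/2\phi_2)\in X$. Then $Q(g)=O(1)$, while $K(g)\ge m_2I\to\infty$. The mixed terms $Q(f^\xi,g)$ and $K(f^\xi,g)=m_2\int\xi J_2[g]$ are bounded. Adding $g/\sqrt{K(g)}$ to the trial space therefore gives $\Omega_1\to0$ and $\limsup\Omega_{j+1}\le\nu_j$.

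**Lower bounds.** Let $\Theta_j$ be the $j$th min–max value of $Q/K$ on $\{f\in X:J_B=0\}$. For $z_0>z_c$ this space is $X$, so $\Theta_j=\Omega_j^2$. For $z_0<z_c$ it has codimension one, so $\Theta_j\le\Omega_{j+1}^2$. In both cases $\Theta_j$ is bounded.

Take $K$-orthonormal $f^1,\dots,f^j$ in this space, with $Q\le(\Theta_j+\varepsilon)K$ on their span. By Lemma 3 each $[f^l]$ is bounded. Apply Lemmas 3 and 4 to their linear combinations, along a subsequence realizing $\liminf\Theta_j$. The limits $\xi^1,\dots,\xi^j$ are $K_0$-orthonormal, and $Q_0\le(\liminf\Theta_j)K_0$ on their span. Hence $\liminf\Theta_j\ge\nu_j^2$, which proves (18).

**Properties of $\nu_j$.** The first form in (9) gives $\nu_1\ge\min_k\omega_k$. The trial function $\xi=1$ gives $\nu_1^2\le\sum_km_kN_k\omega_k^2/\sum_km_kN_k$. For $z_0<z_s$ the set $D$ is connected, so equality in the lower bound requires $\xi$ to be constant, and hence $\omega_1=\omega_2$.

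As $z_0\to z_c$, fixed test functions in $C_c^\infty(D)$ give upper semicontinuity of $\nu_j$. For lower semicontinuity, a bound on $Q_0$ bounds $p\xi$ in $H_0^1$. Also $p\ge c\,\mathrm{dist}(z,\partial D)$ uniformly near $z_c$, so $\rho\xi^2$ is bounded. Along a weakly convergent subsequence $K_0$ therefore converges. The second form in (9) is lower semicontinuous once the nonnegative term at $b_2$ is dropped. The min–max argument above then applies. ∎

Thus the limiting gap jumps at $z_c$ from zero to $\nu_1\ge\min_k\omega_k$. Since the $\nu_j$ are continuous there, the spectrum loses exactly one level. In this limit the hardened mode leaves every bounded range of frequencies.

In the side-by-side state, (8) can be solved explicitly. With $x=(z-z_k)/R_k$, the function $U=p\xi$ obeys

$$
(1-x^2)U_{xx}+l_k(l_k+1)U=0,\qquad l_k(l_k+1)=2\nu^2/\omega_k^2 .
$$

The solution vanishing at $x=\pm1$ is $(1-x^2)P_{l_k}'(\pm x)$, where $P_l$ is the Legendre function. At $b_1$, both $\xi$ and $\xi'$ are continuous. This expresses the continuity of velocity and pressure, which is imposed as a matching condition in [11] and is derived here. The $\nu_j$ are therefore the positive roots of

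$$
R_2P_{l_1}''(x_1)P_{l_2}'(x_2)+R_1P_{l_1}'(x_1)P_{l_2}''(x_2)=0,\qquad x_1=\frac{b_1-z_0}{R_1},\quad x_2=-\frac{b_1+z_0}{R_2}. \tag{19}
$$

For $z_0>z_s$ one recovers the two isolated spectra $\omega_k\sqrt{l(l+1)/2}$, $l=1,2,\dots$. Ref. [8] describes the hardened state as having two Kohn modes. Theorem 1 shows that, for unequal trap frequencies, the limiting spectrum contains both trap frequencies only after the clouds detach.

As an example, insert the Rb–Na parameters of [8] in (7), with the standard couplings $U_{kk}=2\hbar\omega_{\perp k}a_{kk}$. In units of the Rb oscillator length, $R_1^0\approx6.5$ and $R_2^0\approx8.3$, while $q\approx0.31$ and $\tau\approx1.0$. This gives the leading-order values $z_c\approx1.8$ and $z_s\approx7.4$. The first lies inside the range $0\le z_0\le3.8$ examined in [8].

### 3.2 Third Goldstone mode at $T=0$

Let $0\le z_0<z_c$, and let $\ell_L,\ell_M,\ell_R$ be the TF widths of the left, middle and right clouds. Put $\ell_i=p(b_i)/|p_1'(b_i)-p_2'(b_i)|$ and define

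$$
E_C=U_{22}\min_{x,y\in\mathbb R}\Big[\frac{(1-x)^2}{\ell_L}+\frac{(x-y)^2}{\ell_M}+\frac{(1-y)^2}{\ell_R}+\frac{x^2}{\ell_1}+\frac{y^2}{\ell_2}\Big], \tag{20}
$$

$$
S=\int_{b_1}^{b_2}\sqrt{2m_2\,(V_2-\bar\mu_2+U_{12}\bar n_1)}\;dz. \tag{21}
$$

**Theorem 2.** *For $0\le z_0<z_c$, every ground state satisfies, as $\varepsilon\to0$,*

$$
\Omega_1^2=(1+o(1))\,\frac{E_C}{m_2\int_{b_1}^{b_2}dz/n_2},\qquad \Omega_1=\exp\Big(-\frac{S+o(1)}{2\varepsilon}\Big). \tag{22}
$$

*Proof.* **Charging energy.** We first minimize $Q_*$ subject to $\int d_k=0$ and $\bar J_B=1$. These conditions prescribe the integrals $-1,0,1$ of $d$ over the three clouds. Set $p(b_1)t_1=-\alpha_2x$ and $p(b_2)t_2=-\alpha_2y$.

The integrals of $\alpha_k(d_k-(\chi\bar n_k)')$ over the three clouds are then $\alpha_2(x-1)$, $\alpha_2(y-x)$ and $\alpha_2(1-y)$. By the Cauchy–Schwarz inequality the optimal integrand is constant on each cloud. The minimum is therefore $E_C$.

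**Josephson relation.** Approximate the minimizing $d_k$ by functions in $C_c^\infty(D_k)$ with the same integrals, and take $r_k=d_k/2\phi_k$. Then $J_B=1$, and Lemmas 3 and 4 give $\limsup m_2I\Omega_1^2\le E_C$.

Conversely, let $f$ be the lowest mode, normalized by $[f]=1$. By (17) and $\Omega_1\to0$,

$$
c\le Q(f)=m_2I\Omega_1^2J_B^2+o(1).
$$

So $\bar J_B\ne0$, and (16) gives $\liminf m_2I\Omega_1^2\ge Q_*(t,d)/\bar J_B^2\ge E_C$. Thus $m_2I\Omega_1^2\to E_C$.

**Exponent.** On $B$ we have $\varepsilon^2\phi_2''=\Gamma_\varepsilon^2\phi_2$, where $\Gamma_\varepsilon=\sqrt{2m_2W_2}$ is bounded above and below. It converges locally uniformly in $(b_1,b_2)$ to the integrand $\Gamma$ of (21). At both ends of $B$, $c\le\phi_2\le C$.

Fix $\eta>0$. Choose $0\le\Gamma_-\in C_c^\infty(b_1,b_2)$, smaller than $\Gamma$ on its support, with total integral $T>S-\eta$. Let $\vartheta=\int_{b_1}^z\Gamma_-$. For small $\varepsilon$, both $e^{-\vartheta/\varepsilon}$ and $e^{-(T-\vartheta)/\varepsilon}$ are supersolutions, so $\phi_2$ is at most $C$ times their sum. Hence $\phi_2\le Ce^{-(S/2-\eta)/\varepsilon}$ on a fixed interval about a point where $\vartheta=T/2$. This gives $I\ge c\,e^{(S-2\eta)/\varepsilon}$.

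Next choose a fixed smooth $\Gamma_+$, large near the ends of $B$, such that $\Gamma_+\ge\Gamma_\varepsilon+c$ on $B$ and $T:=\int_B\Gamma_+<S+\eta$ for small $\varepsilon$. Let $\vartheta$ now be its integral from the left end of $B$. Then $e^{-\vartheta/\varepsilon}-e^{-T/\varepsilon}$ is a subsolution vanishing at the right end. With its mirror image it gives

$$
\phi_2\ge c\,e^{-\min(\vartheta,\,T-\vartheta)/\varepsilon}\quad\text{on }B .
$$

Thus $I\le Ce^{(S+\eta)/\varepsilon}$, and $\varepsilon\ln I\to S$.

The same lower bound and (12) give $1/n_2\le e^{o(1)/\varepsilon}$ on the set where $B$ and $(b_1,b_2)$ differ. So $I$ may be replaced by the integral in (22). ∎

The first formula in (22) is the Josephson relation $(\varepsilon\Omega_1)^2\simeq E_JE_C$, with the usual coupling $E_J=\varepsilon^2/(m_2\int dz/n_2)$ [17]. It makes the picture of [12] exact in the TF limit. The barrier here is itself a condensate and moves. Pinning it corresponds to $x=y=0$ in (20), which overestimates $E_C$.

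The third Goldstone mode of [7,8] is therefore not an exact zero mode at small $\varepsilon$, although $\ln\Omega_1$ is of order $-N^{2/3}$. By (14),

$$
S\ge N_1\sqrt{2m_2\gamma/\max\bar n_1}\,,
$$

so the exponent stays bounded away from zero as $z_0$ increases to $z_c$. The barrier does not thin out at the transition. The mode hardens because one of the two clouds that it couples disappears.

## 4 Conclusions

In the TF limit, the third Goldstone mode of an immiscible quasi-1D TBEC hardens abruptly at the displacement (7), where the sandwich profile turns into a side-by-side profile. Below this displacement it is a Josephson mode with frequency (22). Above it the mode is absent from the low-lying spectrum, which is given by (19) while the clouds touch. The inter-species interaction enters the exponent $S$, but not $z_c$, $E_C$ or the frequencies $\nu_j$.

These results hold at fixed $z_0\ne z_c,z_s$ and without depletion. They give no rate of convergence, and they do not describe the crossover in the shrinking window around $z_c$, where the outer cloud is as narrow as the edge layer. That crossover and the effect of temperature remain open.
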